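\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\Lip}{\|\nabla u\|_{L^\infty}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\Large\bfseries A Heat Kernel Proof of the Uniform Commutator Estimate for Yukawa Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jiang, Qiao, Wu, and Zhang that the
Yukawa modulated energy controls its first-order commutator, uniformly as the
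screening parameter $\kappa$ tends to zero. The proof covers every dimension
$d\ge2$, every bounded reference density, and every Lipschitz transport field.
It gives the same additive error, with a multiplicative constant depending
only on $d$.

We write the kernel as a time integral of heat kernels and cut the integral at
one time. The short-range part of the commutator is bounded pointwise. The
long-range part is the stress-energy pairing of a smooth field plus a
Friedrichs commutator, whose squared $L^2$ norm is controlled by the
short-range energy. No radii adapted to the configuration, surface charges, or
interface terms appear.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} Yukawa interaction, commutator estimate, modulated energy, heat kernel, Ewald splitting.

\medskip
\noindent\textbf{MSC 2020:} Primary 35Q70; Secondary 35K08, 82C22.

\section{Introduction}

\subsection{Yukawa interaction and the commutator problem}

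The Yukawa potential describes a Coulomb interaction screened beyond the
distance $\kappa^{-1}$. For $d\ge2$ and $\kappa>0$ it is the decaying
fundamental solution of $-\Delta+\kappa^2$ on $\R^d$,
\begin{equation}\label{eq:kernel}
 g_{\kappa,d}(z)
 =(2\pi)^{-d/2}\Bigl(\frac{\kappa}{|z|}\Bigr)^{d/2-1}K_{d/2-1}(\kappa|z|)
 =\int_0^\infty e^{-\kappa^2t}p_t(z)\dd t,
 \qquad p_t(z):=\frac{e^{-|z|^2/(4t)}}{(4\pi t)^{d/2}}.
\end{equation}
The second equality is the classical integral formula for the modified Bessel
function \cite[(10.32.10)]{NIST}. We use only the integral.

The modulated energy method compares the empirical measure of $N$ particles
with a density $\rho$ through the interaction energy of their difference. The
variation of this energy along a transport field is called the commutator,
and a mean-field limit follows from Gronwall's lemma once the commutator is
bounded by the energy and a small error. The difficulty is that point charges
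have infinite self-energy. The diagonal must be removed, and the energy is
then no longer a positive quadratic form.

Jiang, Qiao, Wu, and Zhang \cite{JQWZ} proved the required bound for
$g_{\kappa,d}$ with constants that stay bounded as $\kappa\downarrow0$. Our
purpose is to give a simpler proof of their theorem.

\subsection{Main results and contributions}

We follow the notation of \cite{JQWZ}. Let $X_N=(x_1,\dots,x_N)$ be pairwise
distinct points of $\R^d$, let $\rho$ be a bounded probability density, and
put $\mu:=N^{-1}\sum_i\delta_{x_i}$ and $\nu:=\mu-\rho$. For an even kernel $K$
and a Lipschitz field $u:\R^d\to\R^d$, with Lipschitz constant $\Lip$, define
\begin{align*}
 \cF_N^{K}(X_N,\rho)&:=\iint_{x\ne y}K(x-y)\dd\nu(x)\dd\nu(y),\\
 \cH_N^{K}(X_N,\rho;u)&:=\iint_{x\ne y}(u(x)-u(y))\cdot\nabla K(x-y)\dd\nu(x)\dd\nu(y).
\end{align*}
The normalized energy and the additive error are
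\[
 \cF_N^{\kappa,\sharp}:=\cF_N^{g_{\kappa,d}}-\frac{c_{\kappa,d}}N,
 \qquad
 \varepsilon_N^\kappa(\eta):=\frac{\ell_d(\eta)}N+\eta^2+\kappa^2\eta^2,
\]
where
\[
 c_{\kappa,d}:=\begin{cases}\dfrac{\log\kappa}{2\pi},&d=2,\\[2mm]0,&d\ge3,\end{cases}
 \qquad
 \ell_d(\eta):=\begin{cases}1+\log_+(1/\eta),&d=2,\\ \eta^{2-d},&d\ge3.\end{cases}
\]

\begin{theorem}[Commutator estimate uniform in the screening]\label{thm:main}
For each $d\ge2$ there is a constant $C=C(d)\ge1$ with the following property.
Let $\kappa>0$, $0<\eta\le1/\kappa$, $\Lambda\ge1$, and $B:=21\Lambda$. Let
$X_N$ consist of $N\ge2$ distinct points, let $\rho$ be a probability density
with $\|\rho\|_{L^\infty}\le\Lambda$, and let $u:\R^d\to\R^d$ be globally
Lipschitz. Then
\begin{equation}\label{eq:main_lower}
 \cF_N^{\kappa,\sharp}(X_N,\rho)+B\varepsilon_N^\kappa(\eta)
 \ge\varepsilon_N^\kappa(\eta)\ge0
\end{equation}
and
\begin{equation}\label{eq:main_comm}
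 |\cH_N^{g_{\kappa,d}}(X_N,\rho;u)|
 \le C\Lip\Bigl(\cF_N^{\kappa,\sharp}(X_N,\rho)+B\varepsilon_N^\kappa(\eta)\Bigr).
\end{equation}
\end{theorem}

Given $\kappa_*>0$, the condition $\eta\le1/\kappa$ holds for all
$\kappa\le\kappa_*$ and all $\eta<\eta_0:=1/\kappa_*$. Theorem~\ref{thm:main}
therefore contains \cite[Theorem~1.1]{JQWZ} in full. It is slightly more
precise, since there both $C$ and $B$ are allowed to depend on
$(d,\kappa_*,\Lambda)$. Choosing $\eta$ of order $N^{-1/d}$ recovers
\cite[Corollary~1.2]{JQWZ}.

\begin{corollary}[Estimate at the interparticle scale]\label{cor:scale}
Let $a_{N,2}:=(1+\log N)/N$, and let $a_{N,d}:=N^{-2/d}$ for $d\ge3$. There is
$C'=C'(d,\kappa_*,\Lambda)$ such that, for $0<\kappa\le\kappa_*$ and
$X_N,\rho,u$ as above,
\[
 \cF_N^{\kappa,\sharp}+C'a_{N,d}\ge\tfrac12a_{N,d},
 \qquad
 |\cH_N^{g_{\kappa,d}}|\le C'\Lip\bigl(\cF_N^{\kappa,\sharp}+C'a_{N,d}\bigr).
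\]
\end{corollary}

\subsection{Related work and scope}

\paragraph{Proofs by smearing the charges.}
The stress-energy approach to Coulomb and Riesz commutators is due to
Duerinckx \cite{Duerinckx}, Lebl\'e and Serfaty \cite{LS}, and Serfaty
\cite{Serfaty}. Nguyen, Rosenzweig, and Serfaty \cite{NRS} treated a wider
class of kernels with a larger additive error. Rosenzweig and Serfaty
\cite{RS} obtained the sharp error for Coulomb and super-Coulomb kernels,
spreading each charge over a sphere whose radius depends on the distance to
its nearest neighbor.

The two earlier Yukawa proofs known to us follow that scheme. In \cite{JQWZ},
truncating the potential creates a surface charge and a volume charge of total
mass less than one. The proof tracks the lost mass, estimates the
self-energies separately for $d=2$ and $d\ge3$, derives a stress identity with
interface terms, and averages over the radii. Lee and Rose \cite{LR} work in
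$d\ge3$ and use balayage onto spheres, again with nearest-neighbor radii. Their
single-mass estimate is also uniform for large $\kappa$, which lets them treat
superpositions of Yukawa kernels. We do not address that extension.

\paragraph{Proofs by splitting the kernel.}
Cutting the integral \eqref{eq:kernel} goes back to Ewald \cite{Ewald}.
Bounding an energy from below by splitting its kernel into a nonnegative part
and a positive definite part is a classical stability argument
\cite[Section~3.2]{Ruelle}. The work closest to ours in method is that of
Hess-Childs, Rosenzweig, and Serfaty \cite{HCRS}. They truncate a scale
decomposition of the Riesz kernel, which avoids configuration-dependent radii,
and show that the modulated energy controls both resulting parts. We take this
plan from them, and Proposition~\ref{prop:energy} is a heat kernel version of
their energy estimate. For the long-range commutator they use Bessel
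potentials and Kato--Ponce inequalities. When $d\ge2$ this requires a bound on
$\||\nabla|^{a/2}u\|_{L^{2d/(a-2)}}$ for some $a\in(d,d+2)$, in addition to the
Lipschitz bound. Heat kernel regularization has also been used for
concentration of Coulomb gases \cite{GZ}, for partition functions and entropic
commutator bounds \cite{WZ}, and in a multiscale metric for mean-field limits
\cite{NS}.

\paragraph{The additional step.}
As noted in \cite{HCRS}, a kernel with rapidly decaying Fourier transform
cannot control its own commutator. Lemma~\ref{lem:long} shows that, for the
long-range part of \eqref{eq:kernel}, the failure is bounded by the short-range
energy and a diagonal term. Its tool is the mollifier commutator of Friedrichs
\cite{Friedrichs}, familiar from transport theory \cite{DL}. To our knowledge
this use of it is new, and it is what keeps the hypothesis on $u$ at the
Lipschitz level. No estimate from the works above is assumed below.

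\subsection{Strategy of the proof}

\noindent\emph{\textbf{I.\ Splitting and positivity.}}
Cutting \eqref{eq:kernel} at a time of order $\eta^2$ gives
$g_{\kappa,d}=G+R$, with $G$ smooth and positive definite and $R\ge0$ of
integral $O(\eta^2)$. Up to the additive error, the modulated energy is the sum
of two nonnegative terms: the $G$-energy of $\mu-\rho$ and the off-diagonal
$R$-energy of $\mu+\rho$.

\smallskip
\noindent\emph{\textbf{II.\ The short-range commutator.}}
The function $|z||\nabla R(z)|$ is dominated by the kernel $R$ with a slightly
later cutoff. This part needs no cancellation beyond the Lipschitz bound.

\smallskip
\noindent\emph{\textbf{III.\ The long-range commutator.}}
The semigroup property moves half of the smoothing in $G$ onto the measure
$u\nu$. Taking $u$ outside this smoothing leaves the usual stress-energy term.
The error is $O(\eta)$ times the smoothed measure $\mu+\rho$, and its squared
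$L^2$ norm is again a short-range energy.

\section{Heat kernel bounds and stress-energy tensor}

\subsection{Notation and the splitting of the kernel}

From now on $\kappa$, $X_N$, $\rho$, and $u$ are as in Theorem~\ref{thm:main},
and $C$ denotes constants depending only on $d$. We write $L:=\Lip$ and
$\sigma:=\mu+\rho=|\nu|$. In double integrals, kernels are evaluated at $x-y$.
The points are distinct and $\rho$ has no atoms, so for bounded continuous $K$,
\begin{equation}\label{eq:diagonal}
 \iint K\dd\omega\dd\omega=\iint_{x\ne y}K\dd\omega\dd\omega+\frac{K(0)}N,
 \qquad\omega\in\{\nu,\sigma\}.
\end{equation}

For $s>0$, set
\[
 q_s:=e^{-\kappa^2s}p_s,\qquad
 G_s:=\int_s^\infty q_t\dd t,\qquad
 R_s:=\int_0^sq_t\dd t.
\]
Then $g_{\kappa,d}=G_s+R_s$, $R_s\ge0$, and $\int R_s\le s$. The Fourier
transforms
\[
 \widehat{q_s}(\xi)=e^{-s(|\xi|^2+\kappa^2)},\qquad
 \widehat{G_s}(\xi)=\frac{e^{-s(|\xi|^2+\kappa^2)}}{|\xi|^2+\kappa^2}
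\]
show that $q_s$ and $G_s$ are even Schwartz functions satisfying
\begin{equation}\label{eq:semigroup}
 (-\Delta+\kappa^2)G_s=q_s,\qquad q_s*G_s=G_{2s}.
\end{equation}
Since $p_t(z)=2^{d/2}e^{-|z|^2/(8t)}p_{2t}(z)$, we also have
\begin{equation}\label{eq:gauss}
 |z|^kp_t(z)\le Ct^{k/2}p_{2t}(z),\qquad k=1,2.
\end{equation}

\begin{lemma}[Domination by the short-range kernel]\label{lem:dom}
If $\tau>0$ and $\kappa^2\tau\le1$, then for every $z\ne0$,
\begin{equation}\label{eq:dom}
 |z||\nabla R_{2\tau}(z)|+\tau p_{4\tau}(z)\le CR_{5\tau}(z).
\end{equation}
\end{lemma}

\begin{proof}
From $|\nabla p_t|=|z|p_t/(2t)$ and \eqref{eq:gauss},
\[
 |z||\nabla R_{2\tau}|\le\int_0^{2\tau}\frac{|z|^2}{2t}\,p_t\dd t
 \le C\int_0^{2\tau}p_{2t}\dd t=\frac C2\int_0^{4\tau}p_t\dd t.
\]
Since $t^{d/2}p_t(z)$ increases with $t$, we have
$\tau p_{4\tau}\le(5/4)^{d/2}\int_{4\tau}^{5\tau}p_t\dd t$. Add the two bounds
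and use $p_t\le e^5q_t$ for $t\le5\tau$.
\end{proof}

\subsection{Stress-energy bound for regular fields}

Write $\|h\|_{H^1_\kappa}^2:=\int(|\nabla h|^2+\kappa^2h^2)$. The next lemma is
the standard integration by parts of \cite{Serfaty}, with the screening term
as in \cite{JQWZ}.

\begin{lemma}[Stress-energy bound]\label{lem:stress}
Let $h\in H^2(\R^d)$ be real and $f:=(-\Delta+\kappa^2)h$. If $u$ is bounded,
then
\[
 \Bigl|2\int f\,u\cdot\nabla h\Bigr|\le(d+2)L\|h\|_{H^1_\kappa}^2.
\]
\end{lemma}

\begin{proof}
Both sides are continuous on $H^2$, so we may take $h\in C_c^\infty$. The
tensor $T:=2\nabla h\otimes\nabla h-(|\nabla h|^2+\kappa^2h^2)\mathrm{Id}$
satisfies $\operatorname{div}T=2(\Delta h-\kappa^2h)\nabla h=-2f\nabla h$.
Hence $2\int f\,u\cdot\nabla h=\int\nabla u:T$, and
$|\nabla u:T|\le(d+2)L(|\nabla h|^2+\kappa^2h^2)$ almost everywhere.
\end{proof}

\section{Renormalized energy estimate}

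Define the long-range and short-range energies
\[
 E_s:=\iint G_s\dd\nu\dd\nu,\qquad
 S_s:=\iint_{x\ne y}R_s\dd\sigma\dd\sigma\ge0.
\]
Both are finite, because $G_s$ is bounded, the points are distinct, and
$0\le R_s*\rho\le\Lambda s$. In particular, the integral defining
$\cF_N^{g_{\kappa,d}}$ converges absolutely. The functions $G_s*\nu$ and
$q_s*\nu$ are convolutions of Schwartz functions with a finite measure, so all
their derivatives lie in $L^2\cap L^\infty$. By \eqref{eq:semigroup},
\begin{equation}\label{eq:field}
 \|G_s*\nu\|_{H^1_\kappa}^2=\int(G_s*\nu)(q_s*\nu)=E_{2s}.
\end{equation}
Thus $E_s\ge0$ for every $s>0$.

\begin{proposition}[Control of both energies]\label{prop:energy}
Let $0<\eta\le1/\kappa$ and $\eta^2\le s\le5\eta^2$. Then
\begin{equation}\label{eq:energy}
 0\le E_s+S_s\le\mathcal M
 :=\cF_N^{\kappa,\sharp}(X_N,\rho)+\frac{\ell_d(\eta)}N+20\Lambda\eta^2.
\end{equation}
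\end{proposition}

\begin{proof}
Insert $g_{\kappa,d}=G_s+R_s$ into the energy. For $G_s$ use
\eqref{eq:diagonal}, and for $R_s$ use
$\nu\otimes\nu=\sigma\otimes\sigma-2\mu\otimes\rho-2\rho\otimes\mu$. This gives
\[
 E_s+S_s=\cF_N^{\kappa,\sharp}+\frac{G_s(0)+c_{\kappa,d}}N+4\int R_s*\rho\dd\mu.
\]
The last term is at most $4\Lambda s\le20\Lambda\eta^2$. It remains to show
that $G_s(0)+c_{\kappa,d}\le\ell_d(\eta)$. For $d\ge3$,
\[
 G_s(0)\le\int_{\eta^2}^\infty(4\pi t)^{-d/2}\dd t\le\eta^{2-d}.
\]
For $d=2$, substitute $r=\kappa^2t$, split the integral at $r=1$, and use
$\kappa\eta\le1$:
\[
 G_s(0)\le\frac1{4\pi}\int_{\kappa^2\eta^2}^\infty\frac{e^{-r}}r\dd r
 \le\frac{1+2\log(1/\eta)}{4\pi}-\frac{\log\kappa}{2\pi}
 \le\ell_2(\eta)-c_{\kappa,2}.\qedhere
\]
\end{proof}

\section{Commutator estimate}

\begin{lemma}[Long-range commutator]\label{lem:long}
For every $\tau>0$,
\begin{equation}\label{eq:long}
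 |\cH_N^{G_{2\tau}}(X_N,\rho;u)|
 \le CL\Bigl(E_{2\tau}+\tau\iint p_{4\tau}\dd\sigma\dd\sigma\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $u$ is bounded. Indeed, composing $u$ with the
nearest-point projection onto $\overline{B(0,n)}$ does not increase its
Lipschitz constant. Since $|z||\nabla G_{2\tau}(z)|$ is bounded, dominated
convergence applies to the left side of \eqref{eq:long} as $n\to\infty$.

Set $h:=G_\tau*\nu$ and $f:=q_\tau*\nu$. By \eqref{eq:semigroup} and
\eqref{eq:field},
\[
 (-\Delta+\kappa^2)h=f,\qquad G_{2\tau}*\nu=q_\tau*h,\qquad
 \|h\|_{H^1_\kappa}^2=E_{2\tau}.
\]
The integrand of $\cH_N^{G_{2\tau}}$ vanishes on the diagonal, which may
therefore be restored. As $\nabla G_{2\tau}$ is odd and $q_\tau$ is even,
Fubini's theorem yields
\begin{equation}\label{eq:key}
 \cH_N^{G_{2\tau}}
 =2\int u\cdot(q_\tau*\nabla h)\dd\nu
 =2\int\nabla h\cdot\bigl(q_\tau*(u\nu)\bigr)
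 =2\int f\,u\cdot\nabla h+2\int w\cdot\nabla h,
\end{equation}
where $w$ is the Friedrichs commutator
\[
 w(z):=\bigl(q_\tau*(u\nu)\bigr)(z)-u(z)f(z)
 =\int\bigl(u(x)-u(z)\bigr)q_\tau(z-x)\dd\nu(x).
\]
By Lemma~\ref{lem:stress}, the first term on the right of \eqref{eq:key} is at
most $(d+2)LE_{2\tau}$ in absolute value. The Lipschitz bound,
$q_\tau\le p_\tau$, and \eqref{eq:gauss} give
$|w|\le CL\sqrt\tau\,p_{2\tau}*\sigma$. Since $p_{2\tau}*p_{2\tau}=p_{4\tau}$,
\[
 \|w\|_{L^2}^2\le CL^2\,\tau\iint p_{4\tau}\dd\sigma\dd\sigma.
\]
The second term is at most $2\|w\|_{L^2}E_{2\tau}^{1/2}$ in absolute value, and
Young's inequality gives \eqref{eq:long}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau:=\eta^2$, so that $\kappa^2\tau\le1$, and split
$g_{\kappa,d}=G_{2\tau}+R_{2\tau}$. By Lemma~\ref{lem:dom}, the short-range
commutator converges absolutely and
\[
 |\cH_N^{R_{2\tau}}|
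 \le L\iint_{x\ne y}|x-y||\nabla R_{2\tau}(x-y)|\dd\sigma\dd\sigma
 \le CLS_{5\tau}.
\]
The same lemma and \eqref{eq:diagonal} bound the last term of \eqref{eq:long}:
\[
 \tau\iint p_{4\tau}\dd\sigma\dd\sigma
 \le CS_{5\tau}+\frac{\tau p_{4\tau}(0)}N
 \le CS_{5\tau}+\frac{\ell_d(\eta)}N,
\]
because $\tau p_{4\tau}(0)=(16\pi)^{-d/2}\eta^{2-d}\le\ell_d(\eta)$ for all
$d\ge2$. Now apply Lemma~\ref{lem:long}, and then
Proposition~\ref{prop:energy} with $s=2\tau$ and $s=5\tau$:
\[
 |\cH_N^{g_{\kappa,d}}|
 \le CL\Bigl(E_{2\tau}+S_{5\tau}+\frac{\ell_d(\eta)}N\Bigr)
 \le2CL\bigl(\mathcal M+\varepsilon_N^\kappa(\eta)\bigr).
\]
Finally, $\Lambda\ge1$ and $B=21\Lambda$ imply
$\mathcal M+\varepsilon_N^\kappa(\eta)\le\cF_N^{\kappa,\sharp}+B\varepsilon_N^\kappa(\eta)$.
This proves \eqref{eq:main_comm}, and also \eqref{eq:main_lower} because
$\mathcal M\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scale}]
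Take $\eta=bN^{-1/d}$ with $b:=\min\{1,1/\kappa_*\}$. Then $\kappa\eta\le1$ and
$\eta^2+\kappa^2\eta^2\le2a_{N,d}$. The quantity $\ell_d(\eta)/N$ equals
$b^{2-d}a_{N,d}$ if $d\ge3$, and $(1+\log(1/b)+\frac12\log N)/N$ if $d=2$. Hence
$\frac12a_{N,d}\le\varepsilon_N^\kappa(\eta)\le C_1a_{N,d}$ with
$C_1=C_1(d,\kappa_*)$. Apply Theorem~\ref{thm:main} and set
$C':=\max\{C,BC_1\}$.
\end{proof}

\section{Discussion}

The proof closes because two scales match. Exchanging $u$ with a mollifier of
width $\eta$ costs one factor of $\eta$. After squaring, the error has kernel
$\eta^2p_{4\eta^2}$, which is dominated by the part of the Yukawa potential
coming from heat times of order $\eta^2$. Close pairs of particles are thus
paid for by their own interaction energy and never have to be identified. The
restriction $\kappa\eta\le1$ is used only in Lemma~\ref{lem:dom} and in the
two-dimensional bound for $G_s(0)$.

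The weak--strong stability and propagation of chaos theorem
\cite[Theorem~1.3]{JQWZ} depends on the truncation analysis of that paper only
through \eqref{eq:main_lower} and \eqref{eq:main_comm}. The argument above can
therefore replace Sections~3 and~4 of \cite{JQWZ}, together with the interface
identity of its Section~2, in the proof of that theorem. The dynamical part of
their proof is unchanged, and we have not reproduced it.

\begin{thebibliography}{99}
\small

\bibitem{DL}
R.~J. DiPerna and P.-L. Lions, Ordinary differential equations, transport
theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{Duerinckx}
M.~Duerinckx, Mean-field limits for some Riesz interaction gradient flows,
\emph{SIAM J. Math. Anal.} 48 (2016), 2269--2300.

\bibitem{Ewald}
P.~P. Ewald, Die Berechnung optischer und elektrostatischer Gitterpotentiale,
\emph{Ann. Phys.} 369 (1921), 253--287.

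\bibitem{Friedrichs}
K.~O. Friedrichs, The identity of weak and strong extensions of differential
operators, \emph{Trans. Amer. Math. Soc.} 55 (1944), 132--151.

\bibitem{GZ}
D.~Garc\'ia-Zelada, Concentration for Coulomb gases on compact manifolds,
arXiv:1809.04231.

\bibitem{HCRS}
E.~Hess-Childs, M.~Rosenzweig, and S.~Serfaty, A sharp commutator estimate for
all Riesz modulated energies, arXiv:2511.13461.

\bibitem{JQWZ}
N.~Jiang, Z.~Qiao, J.~Wu, and J.~Zhang, Commutator estimates uniform in the
screening parameter and mean-field limits for Yukawa interactions,
arXiv:2608.22038.

\bibitem{LS}
T.~Lebl\'e and S.~Serfaty, Fluctuations of two dimensional Coulomb gases,
\emph{Geom. Funct. Anal.} 28 (2018), 443--508.

\bibitem{LR}
D.~Lee and A.~Rose, First-order commutator estimates for K\"all\'en--Lehmann
type kernels, arXiv:2612.16556.

\bibitem{NRS}
Q.~H. Nguyen, M.~Rosenzweig, and S.~Serfaty, Mean-field limits of Riesz-type
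singular flows, \emph{Ars Inven. Anal.} (2022); arXiv:2107.02592.

\bibitem{NS}
Q.~H. Nguyen and S.~Serfaty, Singular mean-field limits via a multiscale
mollification metric, arXiv:2607.10686.

\bibitem{NIST}
F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark (eds.),
\emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{RS}
M.~Rosenzweig and S.~Serfaty, Sharp commutator estimates of all order for
Coulomb and Riesz modulated energies, \emph{Comm. Pure Appl. Math.} 79 (2026),
207--292.

\bibitem{Ruelle}
D.~Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, 1969.

\bibitem{Serfaty}
S.~Serfaty, Mean field limit for Coulomb-type flows (with an appendix joint
with M.~Duerinckx), \emph{Duke Math. J.} 169 (2020), 2887--2935.

\bibitem{WZ}
Z.~Wang and X.~Zhao, Uniform partition-function estimates for Coulomb modulated
energy at all positive temperatures, arXiv:2609.00867.

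\end{thebibliography}

\end{document}
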